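# The Lovász–Kneser theorem fails for the quantum chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that the Kneser graph $K(2k+d,k)$ has chromatic number $d+2$. We show that the same formula is false for the quantum chromatic number $\chi_q$, for every $k\ge3$. For example, $K(25,3)$ has a quantum 20-colouring in dimension four. For large $k$, $O(d^{0.97})$ colours suffice, and Schrijver's $(d+2)$-chromatic subgraph has $\chi_q=4$. We also construct graphs of chromatic number greater than $2^m$ that have a quantum homomorphism, in dimension $4^m$, to any prescribed odd cycle.

## 1. Introduction

A *measurement* on a set $Y$, in dimension $N$, is a finitely supported family $(P_y)_{y\in Y}$ of orthogonal projections on $\mathbb C^N$ with sum $I$. Its *outcomes* are the $y$ with $P_y\ne0$.

A *quantum homomorphism* $G\to_q H$ assigns to each vertex $u$ of $G$ a measurement $P^u$ on $V(H)$, all in one dimension, such that
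$$P^u_aP^v_b=0\qquad\text{whenever } uv\in E(G),\ ab\notin E(H).$$
The *quantum chromatic number* $\chi_q(G)$ is the least $c$ with $G\to_qK_c$. It is the number of colours that two entangled players need to win the colouring game with certainty. It is at most 2 exactly when $G$ is bipartite [6, 17].

The Kneser graph $K(n,k)$ has the $k$-subsets of $[n]$ as vertices, with disjoint sets adjacent. The Schrijver graph $SG(n,k)$ is induced by the sets with no two cyclically consecutive elements. For $n=2k+d$, both have chromatic number $d+2$ [15, 19].

The neighbourhood complex $\mathcal N(G)$ consists of the vertex sets that have a common neighbour. *Lovász's bound* states that $\chi(G)\ge t+3$ if $\mathcal N(G)$ is $t$-connected [15].

We settle whether these three theorems hold for $\chi_q$.

### Best previous results

- **Kneser graphs.** Wocjan, Elphick and Darbari [21] proved $\chi_q(K(n,2))=n-2$, so Lovász's formula holds for $k=2$. Separations of $\chi_q$ from $\chi$ are known for other graphs in the Johnson scheme [16]. To my knowledge, none was known for a Kneser or Schrijver graph.
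- **The size of the gap.** For many years the largest known gaps were exponential; see Lalonde [14]. Ciardo and Mottet [9], completing the programme of [8], recently obtained graphs with $\chi_q=3$ and $\chi$ arbitrarily large. Their theorem is qualitative and concerns the target $K_3$. Its proof uses parallel repetition and the 4-to-1 reduction of Fei, Minzer and Wang [11].
- **Upper bound.** A quantum 3-colouring in dimension $N$, with adjacent measurements commuting, forces $\chi\le2^{O(N)}$ [2].

### New results

**Theorem 1.**

(a) $\chi_q(K(5m,3))\le4m$. In particular $\chi_q(K(25,3))\le20<21=\chi(K(25,3))$, and dimension 4 suffices for this graph.

(b) For $k\ge3$ and $d\ge1$, we have $\chi_q(K(2k+d,k))\le4\lceil d/5\rceil+5$. This is less than $d+2$ for all $d\ge32$.

(c) For $d\ge1$ and $k\ge40d^{1.02}$, we have $\chi_q(K(2k+d,k))\le128\,d^{0.97}$.

**Theorem 2.** There is an absolute constant $C$ such that
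$$\chi_q(SG(2k+d,k))=4\qquad\text{for all } d\ge2,\ k\ge d^C.$$
Consequently there are arbitrarily large graphs on $v$ vertices with $\chi_q=4$ and $\chi=\Omega(\log v/\log\log v)$. Moreover, Lovász's bound holds for $\chi_q$ when $t\le1$, and fails for every $t\ge2$.

**Theorem 3.** For every odd $\ell\ge3$ and every $m\ge0$ there is an explicit graph $G$, with at most $(3\ell)^{4^m}$ vertices, such that
$$G\to_qC_\ell\ \text{ in dimension }4^m,\qquad \chi(G)\ge2^m+2 .$$
Measurements at adjacent vertices commute.

Thus the graphs with a quantum homomorphism to a fixed $H$ have bounded chromatic number if and only if $H$ is bipartite. For $H=K_3$, Theorem 3 adds to [9] the rates $\chi>\sqrt N$ in the dimension and $\chi=\Omega(\sqrt{\log v})$ in the number of vertices.

We do not determine $\chi_q(K(n,k))$ in general. In particular, we leave open whether Theorem 2 extends to the full Kneser graph.

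### Method and credits

We study quantum analogues of a result of Ciardo and Živný [10], who use Kneser graphs to fool semidefinite programming combined with linear equations. Their semidefinite solution has degree one in the Johnson scheme, and it escapes the topological obstruction to colouring. Their integer solution comes from cancellation around an odd cycle.

Our measurements resemble these pseudo-colourings in some respects.

- In Section 2, each colour is confined to a projection that depends linearly on the indicator vector of the vertex. This is a matrix-valued degree-one solution.
- In Section 3, a degree-one encoding is combined with an integer cancellation among an odd number of bases.
- In Section 5, that cancellation is iterated over an odd cycle.

The character-table computations of [10] are not needed. Theorem 3 implies the semidefinite half of their main theorem, on taking the matrices $P^u_a/\sqrt N$ as vectors.

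Lemma 4 below is a block version of a state-exclusion result of Caves, Fuchs and Schack [7], which was applied to mutually unbiased bases in [3]. Composing measurements by tensor products is standard [1, 17]. A parity proof of contextuality is also the seed in [9]. The alternating encoding of Schrijver graphs follows [19, 20]. We use standard algebraic topology from [12, 13].

## 2. Kneser graphs

**Lemma 4.** Let $R_1,R_2,R_3$ be projections of rank $r$ on $\mathbb C^{4r}$, with $R_iR_jR_i=R_i/4$ for $i\ne j$. Then there is a measurement $(P_1,P_2,P_3)$ with $P_iR_i=0$ for each $i$.

*Proof.* Write $R_i=V_iV_i^*$ with $V_i:\mathbb C^r\to\mathbb C^{4r}$ an isometry. By hypothesis, $U_{ij}=2V_i^*V_j$ is unitary for $i\neq j$. Put
$$W_1=\tfrac1{\sqrt2}\begin{pmatrix}0\\ I\\ I\\0\end{pmatrix},\qquad W_2=\tfrac1{\sqrt2}\begin{pmatrix}I\\0\\U_{12}\\0\end{pmatrix},\qquad W_3=\tfrac1{\sqrt2}\begin{pmatrix}U_{23}\\U_{13}\\0\\0\end{pmatrix}.$$
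Then $W_i^*W_j=V_i^*V_j$ for all $i,j$. Hence some unitary $T$ satisfies $TW_i=V_i$ for all $i$. Let $P_1,P_2,P_3$ be the conjugates by $T$ of the projections onto block 1, block 2, and blocks 3 and 4 together. ∎

The next lemma lets $5m$ points share $4m$ colours. The outcome $(a,i)$ means that colour $a$ is used on behalf of the point $i$.

**Lemma 5.** Let $|\Omega|=5m$. There are a set $\Gamma$ of size $4m$ and, for each three-element set $X\subseteq\Omega$, a measurement $P^X$ on $\Gamma\times X$, such that
$$P^X_{a,i}\,P^{X'}_{a,i'}=0\qquad\text{whenever }i\ne i'.\tag{1}$$
For $m\le5$, dimension 4 suffices.

*Proof.* Take $m$ measurements $(R_{g,j})_{j\in[4]}$, indexed by $g\in[m]$. We require all projections to have equal rank, and $RR'R=R/4$ whenever $R,R'$ come from different measurements.

For $m\le5$, use the five mutually unbiased bases of $\mathbb C^4$ [22]. In general, take pairwise anticommuting traceless Hermitian involutions $\gamma_1,\dots,\gamma_m$, and use the four projections
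$$\tfrac12(I\pm\gamma_g)\otimes\tfrac12(I\pm\gamma_g).$$
The required identity holds because $p\gamma_hp=0$ for $p=\frac12(I\pm\gamma_g)$ and $h\ne g$.

Let $\Gamma=[m]\times[4]$, and identify $\Omega$ with $\Gamma\sqcup\{\beta_1,\dots,\beta_m\}$. Define $P^X$ by the first applicable rule, fixing any choices. Projections that are not mentioned are zero.

1. If $X$ contains some $\beta_g$, set $P^X_{a,\beta_g}=R_a$ for the four colours $a=(g,j)$.
2. If $X$ contains $a=(g,j)$ and $b=(g,j')$ with $j\ne j'$, set $P^X_{a,a}=R_b$ and $P^X_{b,b}=I-R_b$.
3. Otherwise $X=\{a_1,a_2,a_3\}\subseteq\Gamma$, with three different first coordinates. Use Lemma 4 to choose the $P^X_{a_i,a_i}$ so that $P^X_{a_i,a_i}R_{a_i}=0$.

A colour $a=(g,j)$ occurs in only two outcomes. The outcome $(a,\beta_g)$ has projection $R_a$. The outcome $(a,a)$ has a projection orthogonal to $R_a$. This proves (1). ∎

*Proof of Theorem 1.* For (a), colour $X$ with the projections $\sum_{i\in X}P^X_{a,i}$, for $a\in\Gamma$. Disjoint triples have no common point, so (1) applies.

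For real $0\le d<n$, let $G(n,d)$ be the disjointness graph on the subsets of $[n]$ of size at least $(n-d)/2$. Put $f(n,d)=\chi_q(G(n,d))$. Note that $K(2k+d,k)\subseteq G(2k+d,d)$, and that $f(1,d)=1$. We claim that
$$f(n,d)\le4m\,f(t,d')+1\qquad\text{if } n\ge5mt\ \text{ and }\ d':=\frac d{5m-4}<t.\tag{2}$$

Choose disjoint blocks $B_i\subseteq[n]$ of size $t$, indexed by $i\in\Omega$. Call $B_i$ *heavy* for $S$ if $|S\cap B_i|\ge(t-d')/2$.

Suppose that $S,T$ are disjoint vertices, each with at most two heavy blocks. At least $5m-4$ blocks are heavy for neither. Each such block contains more than $d'$ points outside $S\cup T$. This contradicts $|S|+|T|\ge n-d$. So one colour suffices for all vertices with at most two heavy blocks.

For every other vertex $S$, choose a triple $X(S)$ of heavy blocks. Let $Q$ be an optimal quantum colouring of $G(t,d')$, and identify each block with $[t]$. Give the colour $(a,c)$ the projection
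$$\sum_{i\in X(S)}P^{X(S)}_{a,i}\otimes Q^{S\cap B_i}_c .$$
These projections sum to $I$. Now multiply the projections of one colour at disjoint sets $S$ and $T$. The terms with $i\ne i'$ vanish by (1). The terms with $i=i'$ vanish because $S\cap B_i$ and $T\cap B_i$ are adjacent in $G(t,d')$. This proves (2).

For (b), take $m=\lceil d/5\rceil+1$, so that $d<5m-4$. If $2k+d\ge5m$, apply (2) with $t=1$. Otherwise, choosing a triple inside each vertex gives a homomorphism to $K(5m,3)$, and (a) applies.

For (c), take $m=16$, and let $h\ge1$ be least with $76^h>d$. Then $80^h\le80d^{1.02}\le2k$. Apply (2) with $t=80^{h-1},\dots,80,1$ in turn. This gives
$$f(2k+d,d)\le1+64+\dots+64^h\le128\,d^{\log64/\log76}\le128\,d^{0.97}.\qquad∎$$

## 3. Four colours for Schrijver graphs

We use the following nine orthogonal bases of $\mathbb C^4$, due to Cabello, Estebaranz and García-Alcaine [5]. The symbol `-` stands for $-1$.

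```
{0001,0010,1100,1-00}  {0001,0100,1010,10-0}  {1-1-,1--1,1100,0011}
{1-1-,1111,10-0,010-}  {0010,0100,1001,100-}  {1--1,1111,100-,01-0}
{11-1,111-,1-00,0011}  {11-1,-111,1010,010-}  {111-,-111,1001,01-0}
```

From now on, a *basis* $B$ is one of these nine, viewed as four rank-one projections with sum $I$. There are 18 projections in all, and **each lies in exactly two of the nine bases**.

For measurements $P,Q$ on a Euclidean space, in the same dimension, put
$$\delta(P,Q)=\max\{|y-y'|:P_yQ_{y'}\ne0\}.$$
This satisfies the triangle inequality, because $P_yR_{y''}=\sum_{y'}P_yQ_{y'}R_{y''}$.

A *compression* $\mathbb R^a\rightsquigarrow\mathbb R^b$ with constant $\lambda\ge1$ assigns to each $x\in\mathbb R^a$ a measurement $P(x)$ on $\mathbb R^b$, all in one dimension, such that:

1. $P(-x)_{-y}=P(x)_y$;
2. every outcome of $P(x)$ has length $|x|$;
3. $\delta(P(x),P(x'))\le\lambda|x-x'|$.

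In dimension one, the Borsuk–Ulam theorem forces $b\ge a$. In dimension four this fails.

**Lemma 6.** There is a compression $\mathbb R^4\rightsquigarrow\mathbb R^3$ in dimension 4.

*Proof.* **Step 1: a polyhedron.** Let $Y=\partial[-1,1]^3$, a 2-sphere. By the spectral theorem, a measurement $P$ on $Y$ is determined by the triple of commuting Hermitian matrices $\sum_yy\otimes P_y$. For each basis $B$, let
$$X_B=\Big\{\sum_{p\in B}y_p\otimes p:\ y_p\in Y\Big\}\cong Y^4,\qquad X=\bigcup_BX_B .$$
Each $X_B$ is the image of $Y^4$ under an injective linear map. So $X$ is a compact polyhedron, on which $T=-\mathrm{id}$ acts freely.

The intersection $X_B\cap X_{B'}$ is a power of $Y$. It has one factor for each minimal projection of the algebra $\operatorname{span}B\cap\operatorname{span}B'$. Thus the $X_B$ are simply connected, have connected pairwise intersections, and all contain $Y\otimes I$. By van Kampen's theorem, $X$ is simply connected. By Hurewicz's theorem, homotopy classes of maps $S^2\to X$ correspond bijectively to $H_2(X;\mathbb Z)$.

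**Step 2: division by two.** Let $e\in H_2(X;\mathbb Z)$ be the class of $y\mapsto y\otimes I$. For each of the 18 projections $p$, let $a_p$ be the class of
$$y\mapsto y\otimes p+y_0\otimes(I-p).$$
This class does not depend on $y_0\in Y$, since $Y$ is connected.

The Künneth formula in $X_B$ gives $e=\sum_{p\in B}a_p$. Summing over the nine bases gives $9e=2\sum_pa_p$. Hence
$$e=2b,\qquad\text{where } b=\sum_pa_p-4e .$$
The antipodal map of $Y$ has degree $-1$. So $T_*$ negates $e$, every $a_p$, and therefore $b$.

**Step 3: an odd map $S^3\to X$.** Start with the radial map $S^2\to Y\otimes I$, which is odd and has class $e$. Choose a closed disc $U$ disjoint from $-U$. Alter the map inside $U$ by adding a sphere of class $-b$. Alter it inside $-U$ so that it stays odd.

The antipodal map of $S^2$ reverses orientation, so the second alteration adds $-T_*(-b)=-b$. The new odd map has class $e-2b=0$. It therefore extends over one hemisphere of $S^3$, and by oddness over the other.

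**Step 4: the Lipschitz bound.** Identify $S^3$ with $\partial[-1,1]^4$. Triangulate it and $X$ symmetrically, with every $X_B$ a subcomplex. After subdividing the domain, our map has an odd simplicial approximation $\psi$: choose the image of one vertex in each antipodal pair, and extend by symmetry. Extend $\psi$ to $\mathbb R^4$ by positive homogeneity.

On the cone over each simplex there is a basis $B$ with
$$\psi(x)=\sum_{p\in B}\ell_p(x)\otimes p,$$
where each $\ell_p$ is linear and $\|\ell_p(x)\|_\infty=\|x\|_\infty$.

Let $P(x)$ be the joint spectral measurement of $\psi(x)$, with each outcome rescaled to length $|x|$. Let $P(0)$ have the single outcome $0$. Conditions 1 and 2 hold.

On one cone, $\delta(P(x),P(x'))=\max_p|g_p(x)-g_p(x')|$, where $g_p(x)=|x|\,\ell_p(x)/|\ell_p(x)|$ and $g_p(0)=0$. Each $g_p$ is Lipschitz there, since $|\ell_p(x)|\ge|x|/2$. There are finitely many cones, and they cut any segment into finitely many pieces. The triangle inequality gives condition 3. ∎

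**Proposition 7.** There is an absolute constant $\kappa$ with the following property. Let $D\ge3$, and let $x:V(G)\to\mathbb R^D$ satisfy $|x(u)|\ge1$ at every vertex and $|x(u)+x(v)|<\frac23D^{-\kappa}$ on every edge. Then $G$ has a quantum 4-colouring in dimension $4^{D-3}$.

*Proof.* Compressions can be combined in two ways.

- *In series*, by $\sum_yP(x)_y\otimes Q(y)_z$. If a product of two such projections is nonzero, some term of its expansion is nonzero. So the constants multiply.
- *In parallel*, on an orthogonal direct sum, by $P(x)_y\otimes P'(x')_{y'}$. The new constant is the larger of the two.

In both cases conditions 1 and 2 persist, and the dimensions multiply.

Apply Lemma 6 in parallel to $\lfloor D/4\rfloor$ groups of four coordinates, and leave the other coordinates unchanged. This compresses $\mathbb R^D$ to $\mathbb R^{D-\lfloor D/4\rfloor}$. After $O(\log D)$ such rounds, and $D-3$ uses of the lemma, we reach $\mathbb R^3$. The resulting compression $P$ has dimension $4^{D-3}$ and constant at most $D^\kappa$.

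Let $t_1,\dots,t_4$ be the vertices of a regular tetrahedron inscribed in the unit sphere. Colour $y\in\mathbb R^3$ by the least $i$ maximising $\langle y,t_i\rangle$. This maximum is at least $|y|/3$. So points $y,y'$ of equal colour and length at least 1 satisfy $|y+y'|\ge\frac23$.

At a vertex $u$, measure $P(x(u))$ and output the colour of the outcome. Suppose that $uv$ is an edge and $P(x(u))_yP(x(v))_{y'}\ne0$. Conditions 1 and 3 give
$$|y+y'|\le D^\kappa|x(u)+x(v)|<\tfrac23 .$$
So $y$ and $y'$ have different colours. ∎

*Proof of the upper bound in Theorem 2.* Let $n=2k+d$. For a vertex $S$ of $SG(n,k)$, put
$$\phi_S(i)=(-1)^i\big(2\cdot\mathbf 1_S(i)-1\big),\qquad i\in[n].$$
This sequence changes sign between $i$ and $i+1$ exactly when neither point lies in $S$. Exactly $2k$ of the $n$ cyclically consecutive pairs meet $S$. So there are at most $d$ sign changes.

Assume $k\ge3(d+1)^{\kappa+2}$, which follows from $k\ge d^C$ for a suitable $C$. Split $[n]$ into $d+1$ intervals of length at least $k/(d+1)$. Let $x(S)\in\mathbb R^{d+1}$ list the averages of $\phi_S$ over these intervals.

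Some interval contains no sign change, so $|x(S)|\ge1$. If $S$ and $T$ are disjoint, then $\phi_S+\phi_T$ is supported on the $d$ points outside $S\cup T$. Hence
$$|x(S)+x(T)|\le\frac{2d(d+1)}k<\frac23(d+1)^{-\kappa}.$$
Proposition 7 now gives $\chi_q\le4$.

Counting sign patterns shows that $SG(n,k)$ has at most $2n^d$ vertices. For $k=\lceil d^C\rceil$ this is $2^{O(d\log d)}$, which gives the stated rate. ∎

## 4. Three colours do not suffice

The following is a matrix version of the winding-number argument.

**Proposition 8.** If $\mathcal N(G)$ is nonempty and simply connected, then $\chi_q(G)\ge4$.

*Proof.* Suppose that $(P^u_a)_{a\in\mathbb Z_3}$ is a quantum 3-colouring in dimension $N$. For an edge $uv$ and $z\in\mathbb C\setminus\{0\}$, put
$$w_{uv}(z)=\sum_aP^u_a\big(zP^v_{a+1}+z^{-1}P^v_{a-1}\big).$$
Then $w_{uv}(1)=I$ and $w_{uv}(-1)=-I$.

In a two-step walk on $K_3$, the endpoints determine the sum of the two steps $\pm1$. Therefore, if $v$ is a common neighbour of $u$ and $u'$,
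$$w_{uv}w_{vu'}=\sum_aP^u_a\big(P^{u'}_a+z^2P^{u'}_{a+2}+z^{-2}P^{u'}_{a-2}\big)=:g(u,u').$$
The right side does not depend on $v$, and $g(u,u)=I$. In particular $w_{vu}=w_{uv}^{-1}$. It follows that $g(u,u')g(u',u'')=g(u,u'')$ whenever $u,u',u''$ have a common neighbour. By simple connectivity, the product of $g$ along any closed edge path in $\mathcal N(G)$ is $I$.

Since $\mathcal N(G)$ is connected, the two ends of an edge of $G$ are joined by an even walk. So $G$ has an odd closed walk. Let $W(z)$ be the product of the matrices $w$ along it. Traversing the walk twice gives a closed edge path in $\mathcal N(G)$, so $W(z)^2=I$.

Thus $\operatorname{tr}W(z)$ is a continuous integer-valued function on $\mathbb C\setminus\{0\}$, and is constant. But it equals $N$ at $z=1$ and $-N$ at $z=-1$, a contradiction. ∎

Björner and de Longueville [4] proved that $\mathcal N(SG(2k+d,k))$ is homotopy equivalent to $S^d$. So Proposition 8 gives the lower bound in Theorem 2.

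Lovász's bound for $\chi_q$ holds at $t=1$ by Proposition 8. It holds at $t=0$ because $G$ is then not bipartite, and trivially for smaller $t$. For $t\ge2$, the Schrijver graphs with $d=t+1$ and $k\ge d^C$ violate it. This completes the proof of Theorem 2.

## 5. Odd cycles

### 5.1 The graphs

A *context* is one of the following sets of projections on $\mathbb C^4$: the set $\{I\}$, one of the 18 sets $\{p,I-p\}$, or one of the nine bases. Write $A\le A'$ if $A'$ refines $A$. A function $f:A\to V$ defines a measurement $f_*A$ on $V$ by
$$(f_*A)_v=\sum_{p:\,f(p)=v}p.$$

For a graph $G$, let $Q(G)$ have as vertices all measurements $f_*A$ with $f:A\to V(G)$. Join $f_*A$ to $g_*A$ whenever $f(p)g(p)\in E(G)$ for all $p\in A$. There are no loops, since $f_*A=g_*A$ implies $f=g$. Every context is refined by a basis, so $Q(G)$ has at most $9|V(G)|^4$ vertices.

Suppose that $(P^v)$ witnesses $G\to_qH$ in dimension $N$. To the vertex $R=f_*A$ of $Q(G)$, assign the projections
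$$\sum_vR_v\otimes P^v_h=\sum_{p\in A}p\otimes P_h^{f(p)},\qquad h\in V(H).$$
The left side shows that this is well defined. The right side shows that it witnesses $Q(G)\to_qH$ in dimension $4N$, and that commutation along edges is preserved.

The graph in Theorem 3 is $Q^m(C_\ell)$. By induction it has at most $(3\ell)^{4^m}/3$ vertices, and it has the required quantum homomorphism. It remains to bound its chromatic number.

### 5.2 Reduction to topology

A *space* is a nonempty simplicial set with an involution. All maps commute with the involutions.

We use a standard box complex (see [18]). An $n$-simplex of $\mathcal B(G)$ is a sequence $((u_0,v_0),\dots,(u_n,v_n))$ with $u_iv_j\in E(G)$ for all $i,j$. The involution swaps the entries of each pair.

The space $\mathcal B(C_\ell)$ is connected. Indeed, since $\ell$ is odd, the alternating tour $(0,1),(2,1),(2,3),(4,3),\dots$ visits every vertex.

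A proper colouring $\varphi:V(G)\to[c]$ gives an equivariant map $|\mathcal B(G)|\to S^{c-2}$. Send $(u,v)$ to $e_{\varphi(u)}-e_{\varphi(v)}$ in the sum-zero hyperplane of $\mathbb R^c$, extend affinely, and normalise. The affine map never vanishes, because the colours of the $u_i$ in a simplex differ from those of the $v_j$.

For a space $Z$, define a space $LZ$ by
$$(LZ)_n=\bigsqcup_{A_0\le\dots\le A_n}(Z_n)^{A_0}.$$
A simplicial operator $\theta$ acts on the chain of contexts and on each coordinate in $Z_n$. It then pulls the function back along the refinement map $A_{\theta(0)}\to A_0$. This is the homotopy colimit of the spaces $Z^A$. The constant chain at $\{I\}$ gives an inclusion $\iota:Z\to LZ$.

An element of $(\mathcal B(G)_n)^{A_0}$ consists of functions $u_i,v_i:A_0\to V(G)$. Send it to the sequence of pairs $((u_i)_*A_0,(v_i)_*A_0)$. Refinement does not change these measurements, so this is a map $L\mathcal B(G)\to\mathcal B(Q(G))$. Iterating gives a map $L^m\mathcal B(C_\ell)\to\mathcal B(Q^m(C_\ell))$.

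Theorem 3 therefore follows from the next statement.

**Proposition 9.** If $Y$ is a connected space and there is an equivariant map $|L^mY|\to S^h$, then $h\ge2^m$.

The proof uses a filtration of the chain groups. The parity of the nine bases doubles the filtration degree at each application of $L$.

### 5.3 Weighted spaces

Work over $\mathbb F=\mathbb F_2$. Let $\mathbb FZ$ be the free simplicial vector space on $Z$, and let $J(Z)$ be the subspace of coefficient sum zero. Tensor products are taken degreewise. *Acyclic* means that all homology vanishes.

Let $\Delta$ be the linear map $z\mapsto z\otimes z$. For $\mu=\sum_z\mu_zz\in J(Z)_n$ and any $z_0\in Z_n$,
$$\Delta\mu-\mu\otimes z_0-z_0\otimes\mu=\sum_z\mu_z(z-z_0)\otimes(z-z_0)\ \in\ J(Z)\otimes J(Z).\tag{3}$$

A *weighting* of $Z$ is a finite filtration $\mathbb FZ=F^0\supseteq F^1\supseteq\dots\supseteq0$ by invariant simplicial subspaces, such that
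$$F^1\subseteq J(Z),\qquad\Delta F^j\subseteq\sum_{a+b=j}F^a\otimes F^b .$$
A *weighted map* preserves the filtrations. It is an *equivalence* if it induces an isomorphism on the homology of every $F^j$. A weighting is *good* if $H_i(F^j)=0$ whenever $i<j$.

Let $Z[s]$ be $Z$ with $F^j=J(Z)$ for $1\le j\le s$, and $F^j=0$ for $j>s$. This is a weighting by (3). If $Z$ is connected, then $Z[1]$ is good.

If $Z$ is weighted, give $\mathbb F(Z^A)=(\mathbb FZ)^{\otimes A}$ the tensor-product filtration. The condition on $\Delta$ shows that this is a weighting. It also shows that the diagonal maps $Z^A\to Z^{A'}$, for $A\le A'$, are weighted. Taking direct sums makes $LZ$ a weighted space, functorially in $Z$.

**Lemma 10.** The functor $L$ preserves equivalences and good weightings.

*Proof.* The filtrations are finite. By long exact sequences, both properties can therefore be tested on the quotients $\mathrm{gr}^j=F^j/F^{j+1}$ in place of $F^j$. We have
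$$\mathrm{gr}^j(Z^A)=\bigoplus_{\sum_pj_p=j}\ \bigotimes_{p\in A}\mathrm{gr}^{j_p}(Z).$$
By the Eilenberg–Zilber and Künneth theorems, $Z\mapsto Z^A$ preserves both properties.

Next, $F^j(LZ)$ is the diagonal of the bisimplicial vector space with $(a,b)$-term $\bigoplus_{A_0\le\dots\le A_a}F^j(Z^{A_0})_b$. So there is a first-quadrant spectral sequence
$$E^1_{a,b}=\bigoplus_{A_0\le\dots\le A_a}H_b\big(F^j(Z^{A_0})\big)\ \Longrightarrow\ H_{a+b}\big(F^j(LZ)\big).$$
Both claims follow. ∎

**Lemma 11.** For every space $Y$ and every $s\ge1$, there is a weighting $\widetilde F$ of $LY$ such that
$$Y[2s]\xrightarrow{\ \iota\ }(LY,\widetilde F)\xleftarrow{\ \mathrm{id}\ }L(Y[s])$$
are weighted maps, and the second is an equivalence.

*Proof.* Let $F$ be the filtration of $L(Y[s])$. On a summand $\mathbb F(Y_n^A)$, the subspace $F^j$ is spanned by the tensors with at least $\lceil j/s\rceil$ factors in $J(Y)$. Two cases matter.

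- For $1\le j\le s$, it consists of the elements with coefficient sum zero.
- For $s<j\le2s$, it consists of the elements whose push-forwards along all coordinate projections $Y_n^A\to Y_n$ vanish.

By the first case, $J(LY)/F^s$ computes the reduced homology of the poset of contexts. That poset has a least element, so this quotient is acyclic.

By the second case, the coordinate push-forwards give an isomorphism
$$F^s/F^{2s}\cong J(Y)\otimes\Lambda,\qquad\Lambda_n=\bigoplus_{A_0\le\dots\le A_n}\mathbb F^{A_0}.$$
The simplicial operators of $\Lambda$ pull functions back along refinements. The involution acts trivially on $\Lambda$.

Write $[p]_A\in\Lambda_0$ for the indicator of $p\in A$, and put $e=[I]_{\{I\}}$. For each basis $B$, the following holds in $H_0(\Lambda)$:
$$e=\sum_{p\in B}[p]_B=\sum_{p\in B}[p]_{\{p,I-p\}} .$$
Sum over the nine bases. Each term on the right occurs twice, so $e=0$ in $H_0(\Lambda)$.

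Thus $e=\partial c$ in the normalised complex of $\Lambda$. The elements $c$ and $e$ span an acyclic subcomplex. By the Dold–Kan correspondence, it gives an acyclic simplicial subspace $D\subseteq\Lambda$ containing $e$.

Let $V\subseteq F^s$ be the preimage of $J(Y)\otimes D$. Then $V/F^{2s}$ is acyclic. Also $\iota(J(Y))\subseteq V$, because $\iota(\mu)$ maps to $\mu$ tensored with a degeneracy of $e$. Define
$$\widetilde F^j=\begin{cases}J(LY),&1\le j\le s,\\ V,&s<j\le2s,\\ F^j,&\text{otherwise.}\end{cases}$$
For $1\le j\le2s$, the condition on $\Delta$ follows from (3), since $J(LY)\otimes J(LY)=\widetilde F^s\otimes\widetilde F^s$. For other $j$ it is inherited from $F$. So $\widetilde F$ is a weighting and $\iota$ is weighted. Finally, every quotient $\widetilde F^j/F^j$ is acyclic. ∎

*Proof of Proposition 9.* Put $r=2^m$. For a simplicial $\mathbb F[\mathbb Z_2]$-module $M$, let $\mathbb H_*(M)$ be the hyperhomology of $\mathbb Z_2$ with coefficients in the chain complex of $M$. We use three standard facts.

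- Homology isomorphisms induce isomorphisms on $\mathbb H_*$.
- If $H_i(M)=0$ for $i<r$, then $\mathbb H_{r-1}(M)=0$.
- $\mathbb H_*(\mathbb FZ)$ is the homology of the Borel construction of $|Z|$.

The sequence $0\to J(Z)\to\mathbb FZ\to\mathbb F\to0$ gives an exact sequence
$$\mathbb H_r(\mathbb FZ)\longrightarrow H_r(\mathbb{RP}^\infty;\mathbb F)=\mathbb F\longrightarrow\mathbb H_{r-1}(J(Z)).$$
Let $\varepsilon(Z)$ be the image of $1$ under the second map. Every map of spaces preserves this class.

For $0\le i\le m$, let $Z_i=L^i(Y[2^{m-i}])$. We claim that $\varepsilon(Z_i)$ lies in the image of $\mathbb H_{r-1}(F^rZ_i)$. This holds for $i=0$, since $F^rZ_0=J(Y)$.

For the inductive step, apply $L^i$ to Lemma 11 with $s=2^{m-i-1}$. We obtain weighted maps $Z_i\to Z'\leftarrow Z_{i+1}$. The first carries the claim to $Z'$. The second is the identity on underlying spaces, and is an equivalence by Lemma 10. So the claim holds for $Z_{i+1}$.

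By Lemma 10, $Z_m=L^m(Y[1])$ is good. Hence $\mathbb H_{r-1}(F^rZ_m)=0$, and so $\varepsilon(Z_m)=0$. By exactness, the map $\mathbb H_r(\mathbb FL^mY)\to H_r(\mathbb{RP}^\infty;\mathbb F)$ is nonzero.

An equivariant map $|L^mY|\to S^h$ factors this map through $H_r(\mathbb{RP}^h;\mathbb F)$. Therefore $h\ge r$. ∎

A proper $c$-colouring of $Q^m(C_\ell)$ thus forces $c-2\ge2^m$. This proves Theorem 3.

## References

1. S. Abramsky, R. S. Barbosa, N. de Silva, O. Zapata. The quantum monad on relational structures. MFCS 2017.
2. D. Banakh, L. Ciardo, M. Kozik, J. Tułowiecki. Classical simulation of quantum CSP strategies. LICS 2025.
3. J. Barrett, E. Cavalcanti, R. Lal, O. Maroney. No ψ-epistemic model can fully explain the indistinguishability of quantum states. *Phys. Rev. Lett.* 112 (2014).
4. A. Björner, M. de Longueville. Neighborhood complexes of stable Kneser graphs. *Combinatorica* 23 (2003).
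5. A. Cabello, J. Estebaranz, G. García-Alcaine. Bell–Kochen–Specker theorem: a proof with 18 vectors. *Phys. Lett. A* 212 (1996).
6. P. Cameron, A. Montanaro, M. Newman, S. Severini, A. Winter. On the quantum chromatic number of a graph. *Electron. J. Combin.* 14 (2007).
7. C. Caves, C. Fuchs, R. Schack. Conditions for compatibility of quantum-state assignments. *Phys. Rev. A* 66 (2002).
8. L. Ciardo. On the quantum chromatic gap. SODA 2026; arXiv:2503.23207.
9. L. Ciardo, A. Mottet. On the quantum chromatic gap II. arXiv:2610.40571.
10. L. Ciardo, S. Živný. Semidefinite programming and linear equations vs. homomorphism problems. STOC 2024; arXiv:2311.00882.
11. Y. Fei, D. Minzer, S. Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378.
12. P. Goerss, J. Jardine. *Simplicial Homotopy Theory*. Birkhäuser, 1999.
13. A. Hatcher. *Algebraic Topology*. Cambridge University Press, 2002.
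14. O. Lalonde. Quantum colorings of spheres. arXiv:2606.10872.
15. L. Lovász. Kneser's conjecture, chromatic number, and homotopy. *J. Combin. Theory Ser. A* 25 (1978).
16. G. Luo, X. Cao, S. Li, Y. Li. On the exact quantum chromatic number of generalized Johnson graphs. arXiv:2609.04677.
17. L. Mančinska, D. Roberson. Quantum homomorphisms. *J. Combin. Theory Ser. B* 118 (2016).
18. J. Matoušek, G. Ziegler. Topological lower bounds for the chromatic number: a hierarchy. *Jahresber. DMV* 106 (2004).
19. A. Schrijver. Vertex-critical subgraphs of Kneser graphs. *Nieuw Arch. Wisk.* 26 (1978).
20. G. Simonyi, G. Tardos. Local chromatic number, Ky Fan's theorem, and circular colorings. *Combinatorica* 26 (2006).
21. P. Wocjan, C. Elphick, P. Darbari. Spectral lower bounds for the quantum chromatic number of a graph, Part II. *Electron. J. Combin.* 27 (2020).
22. W. Wootters, B. Fields. Optimal state-determination by mutually unbiased measurements. *Ann. Phys.* 191 (1989).
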